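\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\CP}{\mathbb{C}P}
\newcommand{\RP}{\mathbb{R}P}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\pr}{\operatorname{pr}}

\title{Real packings of the projective plane by shearing polygons}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Rieser proved that the packing numbers of $\CP^2$ do not change when every ball is required to meet $\RP^2$ along its real part. His proof uses real blow-ups, Seiberg--Witten theory and symplectic inflation. We construct the packings directly, for every number of balls, from one area-preserving isotopy of the plane and shears of moment polygons. The only outside result needed is the classical upper bound for at most eight balls. An independent final section gives short proofs of Rieser's blow-up and blow-down theorems.
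\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The packing problem asks how much of a symplectic manifold can be filled by $k$ disjoint equal balls. For $\CP^2$, Gromov \cite{Gr} and McDuff and Polterovich \cite{MP} found the obstructions for $k\le 8$, and Biran \cite{Bi} showed that there are none for $k\geq 9$. In the relative problem, introduced by Barraud and Cornea \cite{BC}, each ball must meet a given Lagrangian exactly in its real part. Rieser \cite{R} proved that this condition costs nothing for $\RP^2\subset\CP^2$. He blows up equivariantly, inflates along holomorphic curves supplied by Taubes--Seiberg--Witten theory, symmetrizes the resulting form, and blows down. In this note we prove the same theorem by writing down the embeddings. The construction uses no blow-ups, holomorphic curves, algebraic geometry or Moser argument.

Explicit maximal packings were found by Traynor \cite{Tr} and Schlenk \cite{Sch} for $k\le6$ and for square $k$. Our basic moves, placing a disc in a strip and shearing, come from their work; see also \cite{LMS}. For $k=7,8$, absolute packings were constructed by Wieck \cite{W} by tunnelling, and by Opshtein \cite{O2} from singular curves. Opshtein \cite{O1} also obtained embeddings from a nodal cubic. Our Lemma \ref{lem:corner} is an explicit, equivariant form of Symington's nodal trade and nodal slide \cite{Sy}.

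For $k\geq9$ the closest work is OpenAI's recent proof of Nagata's conjecture and its extensions \cite{OA1,OA2}, in the form given by Ito \cite{I}. The quadrilaterals of Section \ref{subsec:unfold}, which go back to \cite{CFK}, and the sequence of compressions in Section \ref{subsec:stable} appear there as Newton--Okounkov bodies. One could also reach Rieser's theorem from Nagata's conjecture, by way of ample classes and the real blow-down. Our contribution is to realize the operations on polygons by real symplectic maps, which makes both the interpolation theorem and the passage back to symplectic geometry unnecessary. We have not seen the dissection for eight balls elsewhere.

\subsection{Setting and Notation}

\begin{defn}
A \emph{real structure} on $(M,\omega)$ is an involution $\phi$ with $\phi^*\omega=-\omega$. A map is \emph{real} if it intertwines given real structures. A symplectic embedding $\psi:(M',L')\to(M,L)$ of manifolds with Lagrangians is \emph{relative} if $\psi^{-1}(L)=L'$.
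\end{defn}

By injectivity, a real symplectic embedding is relative for the fixed point sets.

\begin{defn}
For real symplectic manifolds $X$ and $X'$, we write $X\prec X'$ if every compact subset of $X$ has an invariant open neighborhood which admits a real symplectic embedding into $X'$.
\end{defn}

This relation is transitive and compatible with disjoint unions.

\begin{defn}
Let $\T=\R/\Z$ and $e(t)=e^{2\pi it}$.
\begin{enumerate}
\item For an open set $P\subset\R^2$, let $U(P)=P\times\T^2$. We give it the coordinates $(x,y;\theta,\varphi)$, the form $dx\wedge d\theta+dy\wedge d\varphi$, and the real structure $(\theta,\varphi)\mapsto(-\theta,-\varphi)$. We abbreviate $U(P)\prec U(P')$ to $P\prec P'$.
\item A \emph{lattice map} is an affine map $g(p)=Ap+b$ with $A\in GL_2(\Z)$ and $b\in\R^2$. Its \emph{lift} $\hat g$, which acts on the angles by $(A^{T})^{-1}$, is a real symplectomorphism $U(P)\to U(gP)$.
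\item Polygons are open, $|P|$ is the area of $P$, and $\Delta(a,b)$ is the triangle with vertices $(0,0)$, $(a,0)$, $(0,b)$.
\item $B(a)=\{\pi|z|^2<a\}\subset(\C^2,\omega_0)$ is the ball of capacity $a$, and $\CP^2(d)$ is the projective plane with lines of area $d$. Both carry complex conjugation.
\end{enumerate}
\end{defn}

On $\C\setminus\{0\}$ we write $z=\sqrt{y/\pi}\,e(\varphi)$, so that $\omega_0=dy\wedge d\varphi$. This identifies $U(\{y>0\})$ with the subset $\{z\ne0\}$ of
\[
Y=\R\times\T\times\C=\{(x,\theta,z)\},
\]
whose real structure is $(x,\theta,z)\mapsto(x,-\theta,\bar z)$. The same coordinates in both factors of $\C^2$ give real symplectic inclusions
\[
U(\Delta(d,d))\subset B(d)\subset\CP^2(d),
\]
the second being $z\mapsto[z_1:z_2:\sqrt{d/\pi-|z|^2}]$. A point $z\in\C^2$ \emph{lies over} $(\pi|z_1|^2,\pi|z_2|^2)$. This moment map extends from $B(d)$ to $\CP^2(d)$.

\subsection{A Real Isotopy of the Plane}

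All our packings are built from the following lemma. It pushes a disc off the origin while hardly increasing the modulus of any point. We define Hamiltonian vector fields by $\iota_X\omega_0=dH$. If $H(\bar z)=-H(z)$, then the flow of $H$ is real.

\begin{lem}\label{lem:push}
Let $R,\epsilon>0$ and $D=\{z\in\C:\pi|z|^2<R\}$. There is an isotopy $\sigma_s$ of $\C$, $0\le s\le1$, starting at the identity and generated by Hamiltonians with $H_s(\bar z)=-H_s(z)$, such that
\begin{enumerate}
\item $\pi|\sigma_s(z)|^2<\pi|z|^2+\epsilon$ for all $s$ and all $z\in D$;
\item $\sigma_1=\sqrt{u/\pi}\,e(v)$ on $D$, where $u:D\to(0,\infty)$ and $v:D\to\R$ are smooth, $u(\bar z)=u(z)$ and $v(\bar z)=-v(z)$.
\end{enumerate}
\end{lem}

\begin{proof}
Take $\delta>0$ and an integer $n$ with $n\delta>\sqrt{R/\pi}$. For $1\le j\le n$, let $D_j$ be the open disc of radius $\delta$ about $-(j-\frac12)\delta$. Let $\chi_j$ be a conjugation-invariant cutoff function, supported in $D_j$ and equal to $1$ near the segment $[-j\delta,-(j-1)\delta]$. The time-one flow of $\delta\chi_j\operatorname{Im}z$ carries $-j\delta$ to $-(j-1)\delta$. Let $\sigma_s$ be a smooth concatenation of these flows in the order $j=n,n-1,\dots,1$.

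A point first moved by the $j$-th flow starts in $D_j$ and remains in $D_1\cup\dots\cup D_j$. Its modulus therefore grows by less than $2\delta$, which gives (1) for small $\delta$.

Since $\sigma_1(-n\delta)=0$, the map $\sigma_1$ does not vanish on $D$. The isotopy preserves the real axis and its order, so $\sigma_1(0)>0$. Let $2\pi v$ be the branch of $\arg\sigma_1$ on $D$ with $v(0)=0$. Then $v(z)+v(\bar z)$ is continuous, integer-valued and zero at $0$, which gives (2).
\end{proof}

\subsection{Main Results}

\begin{defn}
The \emph{packing number} $p_k$ is the supremum of the volume ratios $k(c/d)^2$ for which $k$ disjoint copies of $B(c)$ embed symplectically into $\CP^2(d)$. Requiring each ball to be embedded relative to $B(c)\cap\R^2$ and $\RP^2$ defines the \emph{relative packing number} $p_{\RP^2,k}$. Requiring each embedding to be real defines the \emph{real packing number} $p_{\R,k}$.
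\end{defn}

\begin{thm}[{\cite[Theorem 1.26]{R}}]\label{thm:main}
For every $k\ge1$ we have $p_{\R,k}=p_{\RP^2,k}=p_k$.
\end{thm}

We construct the embeddings in Section \ref{sec:construct} and prove Theorem \ref{thm:main} in Section \ref{sec:packing}. Biran's theorem that $p_k=1$ for $k\geq 9$ is not assumed; it follows from the proof.

The other three main results of \cite{R} are the blow-up, the blow-down, and a criterion for blowing down a real exceptional sphere. We do not need them for packing, but we state and prove them in Section \ref{sec:blow}. The further packing results of \cite[Section 4]{R}, for manifolds other than $\CP^2$, are not treated here.

\section{Constructing the Real Embeddings}\label{sec:construct}

We use two operations on polygons. The first slides all slices in a lattice direction onto a common line. The second straightens a corner of the moment triangle. Both rest on the same local model.

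\begin{lem}\label{lem:shear}
Let $D,u,v$ be as in Lemma \ref{lem:push}, and let $h$ be a smooth function on an open interval $I$. Then
\[
G_h(x,\theta,z)=\bigl(x,\ u(z)+h(x);\ \theta-h'(x)v(z),\ v(z)\bigr)
\]
is a real symplectic embedding of $I\times\T\times D\subset Y$ into $U(\R^2)$.
\end{lem}

\begin{proof}
The pullback of the symplectic form is
\[
dx\wedge(d\theta-h'\,dv)+(du+h'\,dx)\wedge dv=dx\wedge d\theta+du\wedge dv,
\]
and $du\wedge dv=\sigma_1^*\omega_0=\omega_0$. The image point determines $x$, then $\sigma_1(z)$ and hence $z$, and then $\theta$. The map is real because $u$ is even and $v$ is odd.
\end{proof}

\subsection{Compression}

Write a convex polygon as
\[
P=\{x\in I,\ m(x)<y<m(x)+\ell(x)\}.
\]
Its \emph{compression} is $P'=\{x\in I,\ 0<y<\ell(x)\}$.

\begin{prop}\label{prop:compress}
$P'\prec P$.
\end{prop}

\begin{proof}
A compact subset of $U(P')\subset Y$ lies in $\{x\in I',\ \pi|z|^2<\ell(x)-2\epsilon\}$ for some $\epsilon>0$ and some open interval $I'\Subset I$. Apply Lemma \ref{lem:push} with this $\epsilon$ and with $R=\sup\ell$. Choose a smooth $h$ with $m<h<m+\epsilon$ on $I'$. On the set above we have $m<u+h<m+\ell$, so $G_h$ embeds it into $U(P)$.
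\end{proof}

The \emph{width} of $P$ for a linear function $\xi$ is the length of the interval $\xi(P)$.

\begin{cor}\label{cor:width}
Let $\xi$ be a linear function with coprime integer coefficients. Let $P$ be a triangle, or a convex quadrilateral with a diagonal on which $\xi$ is constant. If $P$ has width $w$ for $\xi$, then
\[
\Delta\bigl(w,\,2|P|/w\bigr)\prec P .
\]
\end{cor}

\begin{proof}
After a lattice map, $\xi=x$ and $\xi(P)=(0,w)$. The compression of $P$ is then a triangle with base $[0,w]\times\{0\}$ and area $|P|$. Compress this triangle with the roles of $x$ and $y$ exchanged.
\end{proof}

\begin{lem}\label{lem:balls}
$\coprod_{j=1}^kB(c)\prec U(\Delta(kc,c))$.
\end{lem}

\begin{proof}
With $R=c$ in Lemma \ref{lem:push}, the real map $\sigma_1\times\sigma_1$ embeds $B(c-2\epsilon)$ into $U(\Delta(c,c))$. The lattice maps $(x,y)\mapsto(x+j(c-y),y)$, $0\le j<k$, send $\Delta(c,c)$ to $k$ disjoint triangles in $\Delta(kc,c)$.
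\end{proof}

\subsection{Unfolding the Moment Triangle}\label{subsec:unfold}

Let $O=(1,1)$. For $0<\beta\le 9/8$, let $Q_\beta$ be the quadrilateral with vertices
\[
(0,0),\qquad(9-\beta,0),\qquad O,\qquad(0,\beta).
\]
It is convex, since $1/\beta+1/(9-\beta)>1$.

\begin{prop}\label{prop:Q}
$U(Q_\beta)\prec\CP^2(3)$.
\end{prop}

We obtain $Q_\beta$ by slitting $\Delta(3,3)$ from $O$ to $(0,\beta)$ and straightening the corners $(3,0)$ and $(0,3)$. The model for one corner is the homeomorphism
\[
\kappa(x,y)=\begin{cases}(x+y,\ y),&x\ge0,\\ (y,\ y-x),&x\le0,\end{cases}
\]
from the closed upper half-plane to the closed first quadrant. It is a lattice map on each side of $x=0$, so it has a lift $\hat\kappa$ over $\{x\neq0,\ y>0\}$. The next lemma joins the two halves of this lift.

\begin{lem}\label{lem:corner}
Let $r,\epsilon>0$, and write $N(t)=(-\epsilon,\epsilon)\times[0,t)$. There is a real symplectic embedding $F:U(\operatorname{int}N(r))\to\C^2$ which equals $\hat\kappa$ for $|x|\ge\epsilon/2$ and whose image lies over $\kappa(N(r+\epsilon))$.
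\end{lem}

\begin{proof}
With $y=\pi|z|^2$, the lift is
\[
\hat\kappa(x,\theta,z)=\begin{cases}
\bigl(\sqrt{(x+y)/\pi}\;e(\theta),\ z\,e(-\theta)\bigr),&x>0,\\[2pt]
\bigl(z\,e(\theta),\ \sqrt{(y-x)/\pi}\;e(-\theta)\bigr),&x<0.
\end{cases}
\]
These formulas extend $\hat\kappa$ across $z=0$ to a real symplectic embedding of $\{x\ne0\}\subset Y$.

Apply Lemma \ref{lem:push} with $R=r$ and with $\epsilon/2$ in place of $\epsilon$. Choose a smooth function $s=s(x)\in[0,1]$ which is $1$ for $|x|\le\epsilon/4$ and $0$ for $|x|\geq\epsilon/2$. Set
\[
\Sigma(x,\theta,z)=\bigl(x,\ \theta-s'(x)H_s(\sigma_s(z)),\ \sigma_s(z)\bigr).
\]
The last component pulls $\omega_0$ back to $\omega_0+s'\,dx\wedge d(H_s\circ\sigma_s)$, and the change in $\theta$ cancels the extra term. Since $H_s$ is odd, $\Sigma$ is a real symplectomorphism of $Y$.

Now write $\kappa(x,y)=g(x,y+m(x))$, where $g(x,y)=(x+y,y)$ and $m(x)=\max(0,-x)$. Choose a smooth $h$ with $m\le h\le m+\epsilon/2$ and with $h=m$ for $|x|\geq\epsilon/8$. Define
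\[
F=\begin{cases}\hat\kappa\circ\Sigma,&|x|>\epsilon/8,\\ \hat g\circ G_h,&|x|<\epsilon/4.\end{cases}
\]
On the overlap, $\Sigma(x,\theta,z)=(x,u;\theta,v)$, and $G_h$ is $\Sigma$ followed by the lift of $(x,y)\mapsto(x,y+m(x))$. So the two definitions agree. The map $F$ is real and symplectic, and it equals $\hat\kappa$ for $|x|\ge\epsilon/2$.

In both cases $F(x,\theta,z)$ lies over $\kappa(x,y')$ for some $0\le y'<y+\epsilon$. This proves the claim about the image, and shows that the image point determines $x$. Since each of the two formulas is injective, so is $F$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:Q}]
The lattice maps
\[
S(x,y)=(x+3-3y,\ y),\qquad \tau(x,y)=(3-x-y,\ x)
\]
both fix $O$. The first translates the $x$-axis by $3$. The second permutes the vertices of $\Delta(3,3)$ cyclically, and $\hat\tau$ extends to the real symplectomorphism $[z_1:z_2:z_3]\mapsto[z_3:z_1:z_2]$ of $\CP^2(3)$.

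For $j=1,2$, let $\gamma_j$ be the segment from $(3j,0)$ to $O$. These segments cut $\overline{Q}_\beta$ into closed pieces $P_0,P_1,P_2$, numbered from left to right. Put $f=\tau^jS^{-j}$ on $P_j$. The images have the following vertices:
\begin{align*}
f(P_0)&:\ (0,\beta),\ (0,0),\ (3,0),\ O,\\
f(P_1)&:\ (3,0),\ (0,3),\ O,\\
f(P_2)&:\ (0,3),\ (0,\beta),\ O.
\end{align*}
They tile the moment triangle. The map $f$ is well defined on the $\gamma_j$ and identifies only the two edges of $Q_\beta$ at $O$. In particular, $f$ is injective on the union $Q^+$ of $Q_\beta$ and its open bottom edge.

The lattice map $\Lambda_j(x,y)=S^j(x+y,y)$ carries $\{0\}\times[0,1]$ to $\gamma_j$. Since $\tau^{-1}S(x+y,y)=(y,y-x)$, we have
\begin{equation}\label{eq:local}
f\circ\Lambda_j=\tau^j\circ\kappa\qquad\text{near }\{0\}\times[0,1)\text{ in }\{y\geq0\}.
\end{equation}

Fix an open set $W\Subset Q_\beta$. It misses a neighborhood of $O$. Choose $r<1$ close to $1$, and then $\epsilon$ small, so that
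\begin{enumerate}
\item the sets $V_j=\Lambda_j(N(r+\epsilon))$, $j=1,2$, are disjoint and lie in $Q^+$;
\item equation \eqref{eq:local} holds on $N(r+\epsilon)$;
\item $W$ misses $\Lambda_j([-\epsilon,\epsilon]\times[r,r+\epsilon])$.
\end{enumerate}
The map $F$ of Lemma \ref{lem:corner} then takes values in $B(3)\subset\CP^2(3)$. Define $\Psi:U(W)\to\CP^2(3)$ by
\[
\Psi=\begin{cases}\hat\tau^j\circ F\circ\hat\Lambda_j^{-1}&\text{over }W\cap V_j,\\
\text{the lift of }f&\text{over }W\setminus(V_1\cup V_2).\end{cases}
\]
By (3), the first formula is defined, and $W$ meets the boundary of $V_j$ only along the two sides parallel to $\gamma_j$. Near these sides the formulas agree, by (2). Hence $\Psi$ is smooth, real and symplectic. It is injective over each of the three parts of $W$, and the three images lie over the disjoint sets $f(V_1)$, $f(V_2)$ and $f(W\setminus(V_1\cup V_2))$. So $\Psi$ is an embedding.
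\end{proof}

\section{Applications to Real Packing}\label{sec:packing}

We now prove Theorem \ref{thm:main}. Since $p_{\R,k}\le p_{\RP^2,k}\le p_k\le1$, it is enough to show that $p_{\R,k}\ge p_k$.

\subsection{Stability of Real Packing}\label{subsec:stable}

\begin{proof}[Proof of Theorem \ref{thm:main} for $k\geq9$]
Write $3\sqrt k=q+\beta$ with $q\in\Z$ and $0<\beta\le1$. The lattice map $(x,y)\mapsto(x-y,y)$ sends $Q_\beta$ to the quadrilateral with vertices $(0,0)$, $(9-\beta,0)$, $(0,1)$, $(-\beta,\beta)$. Its compression is the triangle $T$ of area $9/2$ with vertices
\[
(-\beta,0),\qquad(9-\beta,0),\qquad(0,1).
\]
At these vertices $x+qy$ takes the values $-\beta$, $9-\beta$ and $q$. Since $k\ge9$ we have $q\geq9-\beta$, so the width of $T$ for $x+qy$ is $q+\beta=3\sqrt k$.

Put $c=3/\sqrt k$. Lemma \ref{lem:balls}, Corollary \ref{cor:width}, and Propositions \ref{prop:compress} and \ref{prop:Q} give, in this order,
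\[
\coprod_{j=1}^kB(c)\ \prec\ U(\Delta(kc,c))\ \prec\ U(T)\ \prec\ U(Q_\beta)\ \prec\ \CP^2(3).
\]
Therefore $p_{\R,k}\geq k(c/3)^2=1$.
\end{proof}

\subsection{Real Packing Below the Stable Range}

We quote the classical obstructions, which concern arbitrary embeddings and do not involve a real structure.

\begin{thm}[Gromov \cite{Gr}, McDuff and Polterovich \cite{MP}]\label{thm:upper}
If $k\le8$ disjoint copies of $B(c)$ embed symplectically into $\CP^2(d)$, then $c/d\le r_k$, where
\[
\renewcommand{\arraystretch}{1.4}
\begin{array}{c|cccccccc}
k&1&2&3&4&5&6&7&8\\ \hline
r_k&1&\frac12&\frac12&\frac12&\frac25&\frac25&\frac38&\frac6{17}
\end{array}
\]
\end{thm}

\begin{proof}[Proof of Theorem \ref{thm:main} for $k\le8$]
We show that $\coprod_{j=1}^kB(c)\prec\CP^2(d)$ with $c/d=r_k$. For $k=1$ this is the inclusion $B(d)\subset\CP^2(d)$. In the other cases we find triangles to which Lemma \ref{lem:balls} applies.

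\emph{Two, three and four balls.} Corollary \ref{cor:width} with $\xi=x-y$ gives $\Delta(4,1)\prec\Delta(2,2)$. This yields four balls with $c=1$ and $d=2$.

\emph{Five and six balls.} Using $\xi=x-y$ once more gives
\[
\Delta(\tfrac{24}5,\tfrac45)\subset\Delta(5,\tfrac45)\prec\Delta(4,1)\prec\Delta(2,2).
\]
This yields six balls with $c=\frac45$ and $d=2$.

\emph{Seven balls.} By convexity, $\Delta(\frac{63}8,\frac98)\subset Q_{9/8}$. By Proposition \ref{prop:Q}, this yields seven balls with $c=\frac98$ and $d=3$.

\emph{Eight balls.} The triangle $\Delta(17,17)$ contains two disjoint polygons of area $72$, namely $\Delta(9,16)$ and the trapezoid with vertices
\[
(9,0),\qquad(17,0),\qquad(1,16),\qquad(0,16).
\]
The function $2x+y$ takes the values $0,18,16$ at the vertices of the first and $18,34,18,16$ at those of the second. So both have width $18$, and $2x+y$ is constant on a diagonal of the trapezoid. By Corollary \ref{cor:width}, each of the two polygons $P$ satisfies $\Delta(18,8)\prec P$. The same corollary with $\xi=x+3y$ gives $\Delta(24,6)\prec\Delta(18,8)$. Each polygon therefore yields four balls with $c=6$ and $d=17$.
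\end{proof}

This completes the proof of Theorem \ref{thm:main}.

\section{The Relative and Real Blow-up and Blow-down}\label{sec:blow}

This section is independent of Sections \ref{sec:construct} and \ref{sec:packing}. We prove Theorems 1.21, 1.22 and 1.24 of \cite{R}. For the first two we use the standard radial construction \cite{GS,MP}, which commutes with conjugation, and we choose the almost complex structure after the symplectic form.

Balls now lie in $\C^n$. Let $\cL\subset\C^n\times\CP^{n-1}$ be the tautological bundle, with complex conjugation, and put
\[
\cL(b)=\pr_1^{-1}B(b),\qquad \rho_a=\pr_1^*\omega_0+a\,\pr_2^*\omega_{FS},
\]
where $\omega_{FS}$ gives a line area $1$. The two-parameter forms of \cite{R} become $\rho_a$ after rescaling the fibers.

\begin{defn}
Consider finitely many symplectic embeddings $\psi_j$ of balls, or of disc bundles $\cL(b_j)$, into $(M,L)$, with disjoint images and with weights $a_j>0$. The family is \emph{mixed} if each $\psi_j$ is relative or misses $L$. It is \emph{symmetric} for a real structure $\phi$ with $\operatorname{Fix}(\phi)=L$ if there is an involution $j\mapsto j'$ with $\psi_{j'}(\bar z)=\phi(\psi_j(z))$ and $a_{j'}=a_j$.

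A smooth surjection $\Pi:(\tilde M,\tilde\omega,\tilde L)\to(M,\omega,L)$ of symplectic manifolds with Lagrangians is a \emph{blow-up map} with centers $x_j$ and weights $a_j$ if it is a diffeomorphism over $M\setminus\{x_j\}$, each $C_j=\Pi^{-1}(x_j)$ is a copy of $\CP^{n-1}$, $\Pi(\tilde L)=L$, and
\[
[\tilde\omega]=\Pi^*[\omega]-\textstyle\sum_j a_j\operatorname{PD}[C_j].
\]
\end{defn}

If $\phi$ only exchanges the images of two embeddings, we reparametrize one of them to make the family symmetric, as is done in \cite{R}.

For a smooth $h$ with $h(0)\geq0$ and $h'>0$, put $\Phi_h(z)=\sqrt{h(y)/y}\,z$, where $z\neq0$ and $y=\pi|z|^2$. This is a real embedding. We have $\omega_0=d(y\eta)$, where $\eta$ is the scale-invariant $1$-form on $\C^n\setminus\{0\}$ which restricts to the standard connection form on spheres, and $d\eta$ is the pullback of $\omega_{FS}$. Hence $\Phi_h^*\omega_0=d(h(y)\eta)$. In particular,
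\begin{equation}\label{eq:shell}
(\Phi_{y+a}\circ\pr_1)^*\omega_0=\rho_a\qquad\text{off the zero section.}
\end{equation}

\subsection{Blow-up}

\begin{thm}\label{thm:up}
Let $\psi_j:B(b_j)\to(M,\omega,L)$ be a mixed family with weights $a_j<b_j$. There are a blow-up map $\Pi:\tilde M\to M$ with centers $\psi_j(0)$ and weights $a_j$, and an $\tilde\omega$-compatible almost complex structure $\tilde J$ for which the $C_j$ are complex. If the family is symmetric for $\phi$, then $\tilde M$ has a real structure $\tilde\phi$ with $\Pi\tilde\phi=\phi\Pi$ and $\tilde\phi_*\tilde J=-\tilde J\tilde\phi_*$.
\end{thm}

\begin{rem}
The statement in \cite{R} includes a structure $J$ on $M$ and a path of forms $\tilde\omega_t$. It asserts no relation between $J$ and $\tilde J$, so the constant path $\tilde\omega_t=\tilde\omega$ satisfies it. We have corrected the signs in the cohomology class and in the relation between $\tilde\phi$ and $\tilde J$, and we measure weights by capacity.
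\end{rem}

\begin{proof}
We omit the index $j$. Replace each ball by $\cL(b)$. Let $\Pi=\psi\circ\pr_1$ there, and let $\Pi$ be the identity elsewhere. Let $\tilde L$ be the closure of the preimage of $L$ minus the centers. It meets $\cL(b)$ in its real locus or not at all.

Since $a<b$, there is an $h$ with $h'>0$, $h=y+a$ near $0$, and $h=y$ near $b$. By \eqref{eq:shell}, $(\Phi_h\circ\pr_1)^*\omega_0$ extends to a symplectic form on $\cL(b)$. It agrees with $\Pi^*\omega$ near the boundary, and so defines $\tilde\omega$. Conjugation reverses it, so $\tilde L$ is Lagrangian. The form $\tilde\omega-\Pi^*\omega$ has compact support in $\cL(b)$ and fiber integral $\int_0^b(h'-1)\,dy=-a$. It therefore represents $-a$ times the Thom class.

Choose a metric on $\tilde M$ equal to the K\"ahler metric of $\rho_a$ near each zero section. Polar decomposition of $\tilde\omega$ with respect to this metric gives $\tilde J$. In the symmetric case, $\phi$ and the conjugations $\cL(b_j)\to\cL(b_{j'})$ glue to a real structure $\tilde\phi$. Average the metric over $\tilde\phi$ first. Polar decomposition is natural and changes sign with $\tilde\omega$, so $\tilde\phi_*\tilde J=-\tilde J\tilde\phi_*$.
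\end{proof}

\subsection{Blow-down}

\begin{thm}\label{thm:down}
Let $\tilde\psi_j:(\cL(b_j),\rho_{a_j})\to(\tilde M,\tilde\omega,\tilde L)$ be a mixed family. There is a blow-up map $\Pi:\tilde M\to M$ with weights $a_j$ which contracts the zero sections, and $M$ contains a mixed family of balls $B(a_j+b_j)$ of the same types. If the family is symmetric for $\tilde\phi$, then $M$ has a real structure $\phi$ with $\Pi\tilde\phi=\phi\Pi$.
\end{thm}

\begin{proof}
Delete each zero section and glue in $B(a+b)$ by $\Phi_{y+a}\circ\pr_1$. By \eqref{eq:shell}, this is a real symplectomorphism onto the shell $B(a+b)\setminus\overline{B(a)}$. So the form, the Lagrangian and, in the symmetric case, the real structure extend over the balls.

Let $\Pi=\Phi_h\circ\pr_1$ on $\cL(b)$, where now $h=y$ near $0$ and $h=y+a$ near $b$, and let $\Pi$ be the identity elsewhere. This map commutes with conjugation and takes real locus onto real locus. The fiber integral of $\tilde\omega-\Pi^*\omega$ is $b-(a+b)=-a$, which gives the cohomology class.
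\end{proof}

\subsection{Topological Criterion for the Real Blow-down}

\begin{thm}
Let $(M^4,\omega,\phi)$ be a real symplectic manifold, and let $J$ be an $\omega$-tame almost complex structure with $\phi_*J=-J\phi_*$. Let $C$ be an embedded $J$-holomorphic sphere with $C\cdot C=-1$ and $\phi_*[C]=-[C]$. Then there is a real blow-up map from $M$ to a real symplectic manifold which contracts exactly $C$.
\end{thm}

\begin{proof}
With its complex orientation, $\phi(C)$ is a $J$-holomorphic sphere in the class $[C]$. Distinct irreducible $J$-curves in a four-manifold have non-negative intersection number \cite{M}, so $\phi(C)=C$.

Give the symplectic normal bundle $\nu$ of $C$ a compatible complex structure anticommuting with $\phi_*$, and an invariant unitary connection. Then $\nu$ is a holomorphic line bundle of degree $-1$ on a Riemann sphere. It is therefore canonically the tautological bundle of the two-dimensional space $H^0(C,\nu^*)^*$. The map $\phi$ induces an antilinear involution of this space, and a basis of fixed vectors identifies $\nu$ equivariantly with $\cL$.

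Moser's argument is equivariant for anti-invariant forms. Indeed, replacing a primitive $\alpha$ by $\frac12(\alpha-\phi^*\alpha)$ makes the Moser vector field invariant. Apply this to the area forms $\omega|_C$ and $a\,\omega_{FS}$, where $a=\int_C\omega$. Lift the isotopy to $\nu$ by parallel transport and rescale the fibers. We obtain an equivariant isomorphism between the symplectic normal bundles of the zero section of $(\cL,\rho_a)$ and of $C$, covering a symplectomorphism.

The exponential maps of invariant metrics extend it to an equivariant diffeomorphism of neighborhoods which preserves the forms at the points of the zero section. A second Moser argument, with a primitive vanishing at those points, corrects it to a real symplectic embedding of some $(\cL(b),\rho_a)$ with zero section $C$. Now apply Theorem \ref{thm:down}.
\end{proof}

\end{document}
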